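\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,cite}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}

\title{A short proof of triviality in the thermodynamic limit for a model with point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study $N$ fermions with point interactions described by the Dirichlet form with weight $(\sum_{i<j}|x_i-x_j|^{-1})^2$. Moser and Seiringer proved that this system has the free energy density of the ideal Fermi gas. We give a short proof, based on one inequality that compares every eigenvalue of the model with the corresponding free one. This inequality follows from an integration by parts and Hardy's inequality, and requires neither localization nor the Pauli principle. The error in the free energy improves from $N^{62/63}(\ln N)^{23/21}$ to $N^{5/6}$, and triviality follows for bosons as well.
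\end{abstract}

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 81Q10, 46N50, 82B10

\noindent\textbf{Keywords.} point interactions, Dirichlet forms, Hardy inequality, Fermi gas

\section{Introduction}

In a gas of cold atoms the range of the forces can be far smaller than both the interparticle distance and the scattering length, which suggests a description by point interactions \cite{zwerger}. For two particles there is a complete theory of such interactions \cite{AGHH}. For more particles the basic difficulty is stability. Bosons in three dimensions collapse \cite{thomas}, and for fermions the answer depends on the masses. We refer to \cite{MS2} for a Fermi gas with one impurity, and to the recent preprint \cite{goto} for two species of equal mass.

Stability is automatic if the interaction is defined through a Dirichlet form. In the relative coordinate of two particles, an inverse scattering length $a^{-1}\leq 0$ is described by
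\begin{equation}\label{twobody}
\int_{\R^3}\left(|x|^{-1}-a^{-1}\right)^2|\nabla u(x)|^2\,\dd x\,,
\end{equation}
viewed as a form on the $L^2$ space with the same weight. Albeverio, H{\o}egh-Krohn and Streit \cite{AHS} proposed an $N$-particle version of \eqref{twobody}. Frank and Seiringer \cite{FS} proved a Lieb--Thirring inequality for it, and Ferretti and Teta \cite{FT} described the bosonic operator in terms of boundary conditions at coinciding positions. In this model the attraction within a pair is weakened by all the other particles. Moser and Seiringer \cite{MS} showed that, as a result, the free energy density of the fermionic system is that of the ideal gas.

The proof in \cite{MS} is the only one we are aware of. It localizes the particles in Neumann boxes on two different length scales, and compares the weight with a constant that depends on the occupation numbers of the boxes. This requires Hardy inequalities on cubes, a bound on the occupation numbers derived from the local exclusion principle of \cite{FS}, a spectral gap estimate to control the entropy, and an estimate of the finite size effects caused by the boxes.

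Here we shall give a proof in which none of these steps occurs. We compare the weight with a regularized version of itself, on the whole configuration space at once. This leads to a single eigenvalue inequality, valid at all energies. Apart from the min-max principle and textbook facts about Sobolev spaces and the ideal gas, the argument is self-contained.

Section~\ref{sec:model} contains the definition of the model and the precise statements. The proofs occupy the sections after it.

\section{Model and main results}\label{sec:model}

Let $N\geq 2$, $L>0$ and $\Omega=(0,L)^{3N}$. For $\vec x=(x_1,\dots,x_N)\in\R^{3N}$ we write $r_{ij}=|x_i-x_j|$ and
\begin{equation}\label{defg}
g(\vec x)=\sum_{1\leq i<j\leq N}\frac1{r_{ij}}\,.
\end{equation}
The wave functions of fermions with $q\geq1$ spin states are antisymmetric functions of $N$ variables $(x_i,\sigma_i)\in\R^3\times\{1,\dots,q\}$. Integrals involving them run over $\R^{3N}$ and include the sum over all spins, and $\nabla=(\nabla_1,\dots,\nabla_N)$ is the full gradient. The energy and the norm of the model are
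\begin{equation}
\E_g(\psi)=\int g^2|\nabla\psi|^2\,,\qquad \|\psi\|_g^2=\int g^2|\psi|^2\,.
\end{equation}
As in \cite{MS}, the form domain $\Q_g$ consists of the antisymmetric functions in $H^1(\R^{3N};g^2\dd\vec x)$ that are supported in $\overline\Omega$, and $H_g$ is the associated operator. Its min-max values are
\begin{equation}\label{minmax}
E_k=\inf_{\substack{V\subset\Q_g\\ \dim V=k}}\ \max_{0\neq\psi\in V}\frac{\E_g(\psi)}{\|\psi\|_g^2}\,,\qquad k=1,2,\dots
\end{equation}
When $g$ is replaced by $1$ we write $\E$, $\|\cdot\|$, $\Q$ and $\lambda_k$ in place of $\E_g$, $\|\cdot\|_g$, $\Q_g$ and $E_k$. Thus $\Q$ is the antisymmetric part of $H_0^1(\Omega)$, and the $\lambda_k$ are the energy levels of $N$ free fermions in a cube with Dirichlet boundary conditions.

We shall see that $E_k\to\infty$, so the $E_k$ are the eigenvalues of $H_g$. The free energies of the two systems at inverse temperature $\beta>0$ are therefore
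\begin{equation}
F_g(\beta,N,L)=-\frac1\beta\ln\tr e^{-\beta H_g}=-\frac1\beta\ln\sum_k e^{-\beta E_k}\,,\qquad F(\beta,N,L)=-\frac1\beta\ln\sum_k e^{-\beta\lambda_k}\,.
\end{equation}
The free energy density at particle density $\rho>0$ is
\begin{equation}\label{deffg}
f_g(\beta,\rho)=\lim_{N\to\infty}\frac\rho N F_g\big(\beta,N,(N/\rho)^{1/3}\big)\,.
\end{equation}
For the ideal gas it is classical (see, e.g., \cite{thirring}) that the corresponding limit exists and equals
\begin{equation}\label{deff}
f(\beta,\rho)=\sup_{\mu\in\R}\left[\mu\rho-\frac q{(2\pi)^3\beta}\int_{\R^3}\ln\left(1+e^{-\beta(p^2-\mu)}\right)\dd p\right].
\end{equation}

\begin{theorem}\label{thm:main}
For all $\beta>0$, $\rho>0$ and $q\geq1$, the limit \eqref{deffg} exists and
\begin{equation}\label{main}
f_g(\beta,\rho)=f(\beta,\rho)\,.
\end{equation}
More precisely, for every $\eta_0>0$ there is a constant $C$, depending only on $q$ and $\eta_0$, such that
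\begin{equation}\label{rate}
0\leq F(\beta,N,L)-F_g(\beta,N,L)\leq C\rho^{2/3}N^{5/6}
\end{equation}
whenever $N\geq2$, $\rho=N/L^3$ and $\beta\rho^{2/3}\geq\eta_0$.
\end{theorem}

The identity \eqref{main} is Theorem~2.1 of \cite{MS}. There, \eqref{rate} is obtained with $N^{62/63}(\ln N)^{23/21}$ in place of $N^{5/6}$. Since $C$ does not depend on $\beta$, we can let $\beta\to\infty$ in \eqref{rate}, and the same bound holds for the ground state energies.

We shall deduce Theorem~\ref{thm:main} from the following comparison of the two spectra.

\begin{theorem}\label{thm:ev}
There is a universal constant $c>0$ such that, for all $N\geq2$, $L>0$, $q\geq1$ and $k\geq1$,
\begin{equation}\label{ev}
E_k\leq\lambda_k\leq E_k\left(1+c\,\frac LN\sqrt{E_k}\right)^7.
\end{equation}
\end{theorem}

In particular, $\lambda_k\to\infty$ implies $E_k\to\infty$. At fixed density and for $E_k$ of order $N$, the last factor in \eqref{ev} is $1+O(N^{-1/6})$. At higher energies it only matters that this factor grows polynomially, and the exponent $7$ has no significance.

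The proof also covers the variant of the model with negative scattering length mentioned in \cite{MS}, as well as bosons. We explain this at the end of Section~\ref{sec:free}.

\section{Outline of the proof}

Multiplication by $g$ is an isometry from the weighted to the unweighted $L^2$ space, but $g\psi$ is in general too singular to serve as a trial function for the free problem. We shall use $h\psi$ instead, where $h$ is obtained from $g$ by subtracting a Yukawa potential of range $R$ from each term. The price is a loss of norm, $D(\psi)=\|\psi\|_g^2-\|h\psi\|^2$. In Section~\ref{sec:bounds} we show that the energy increases by at most $R^{-2}D(\psi)$, and that $D(\psi)$ is bounded by a multiple of $\E_g(\psi)$, with a coefficient that vanishes as $R\to0$. Choosing $R$ according to the energy, we obtain Theorem~\ref{thm:ev} from the min-max principle in Section~\ref{sec:ev}.

From then on only the inequality \eqref{ev} is used. In Section~\ref{sec:entropy} we combine it with a count of the free eigenvalues to discard all energies above a constant times $N$. The remaining terms of the two partition functions are compared in Section~\ref{sec:free}.

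Several of the ingredients have appeared before. From \cite{MS} we take the lower bound \eqref{gmin} on $g$, the idea of comparing norms by means of a Hardy inequality, and the removal of high energies by an entropy bound. The trial functions $\phi/g$ behind the easy inequality $E_k\leq\lambda_k$ appear in both \cite{FS} and \cite{MS}. The integration by parts in Lemma~\ref{lem:energy} is the usual ground state representation, which is written down for smooth pair weights in \cite[Remark~2]{FS}. Splitting off a Yukawa potential is a familiar device for point interactions \cite{AGHH} and for Coulomb systems \cite{CLY}. What we add is the use of $\psi\mapsto h\psi$ as a comparison map, together with the estimates of Lemmas~\ref{lem:energy} and~\ref{lem:norm}.

\section{Bounds for a regularized weight}\label{sec:bounds}

No two points of the cube are more than $\sqrt3L$ apart. Hence $g\geq N(N-1)/(2\sqrt3L)$ on $\overline\Omega$, which we write as
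\begin{equation}\label{gmin}
N-1\leq\ell\,g\quad\text{on }\overline\Omega\,,\qquad\text{with}\quad\ell=\frac{2\sqrt3\,L}N\,.
\end{equation}
In particular, $\Q_g\subset\Q$. For $R>0$ let
\begin{equation}\label{defh}
h(\vec x)=\sum_{1\leq i<j\leq N}\frac{1-e^{-r_{ij}/R}}{r_{ij}}\,.
\end{equation}
This function is symmetric under permutations and satisfies $0<h\leq g$. It is bounded and Lipschitz continuous, since $(1-e^{-r/R})/r=\int_0^{1/R}e^{-tr}\dd t$. Therefore $h\psi\in\Q$ for every $\psi\in\Q_g$. We denote the loss of norm by
\begin{equation}
D(\psi)=\|\psi\|_g^2-\|h\psi\|^2=\int(g^2-h^2)|\psi|^2\,.
\end{equation}

\subsection{A weighted Hardy inequality}

We shall need the cases $s=0$ and $s=1/2$ of the following classical inequality.

\begin{lemma}\label{lem:hardy}
Let $0\leq s<1$, and let $u\in H^1(\R^3)$ have compact support. Then
\begin{equation}\label{hardy}
\int_{\R^3}\frac{|u(x)|^2}{|x|^{2+s}}\,\dd x\leq\frac4{(1-s)^2}\int_{\R^3}\frac{|\nabla u(x)|^2}{|x|^s}\,\dd x\,.
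\end{equation}
\end{lemma}

\begin{proof}
With $r_\ve=(|x|^2+\ve^2)^{1/2}$ we have $\operatorname{div}(x\,r_\ve^{-2-s})\geq(1-s)r_\ve^{-2-s}$. An integration by parts and the Schwarz inequality give
\[
(1-s)\int_{\R^3}\frac{|u|^2}{r_\ve^{2+s}}\leq2\int_{\R^3}\frac{|u||\nabla u|}{r_\ve^{1+s}}\leq2\left(\int_{\R^3}\frac{|u|^2}{r_\ve^{2+s}}\right)^{1/2}\left(\int_{\R^3}\frac{|\nabla u|^2}{|x|^s}\right)^{1/2}.
\]
This is \eqref{hardy} with $r_\ve$ in place of $|x|$ on the left side. The claim follows by monotone convergence as $\ve\to0$.
\end{proof}

\subsection{A bound on the energy}

\begin{lemma}\label{lem:energy}
For $\psi\in\Q_g$ and $R>0$,
\begin{equation}\label{energy}
\E(h\psi)\leq\E_g(\psi)+R^{-2}D(\psi)\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $w(x)=(1-e^{-|x|/R})/|x|$ on $\R^3$ satisfies $-\Delta w=R^{-2}e^{-|x|/R}/|x|$. This holds in the sense of distributions, since $w$ and $\nabla w$ are bounded. Each term of \eqref{defh} depends on two particles, so on $\R^{3N}$
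\[
-\Delta h=2R^{-2}(g-h)\,.
\]
For smooth $\psi$ of compact support, we integrate the pointwise identity
\begin{equation}\label{gsr}
|\nabla(h\psi)|^2=h^2|\nabla\psi|^2+\nabla h\cdot\nabla\big(h|\psi|^2\big)
\end{equation}
and obtain
\[
\E(h\psi)=\int h^2|\nabla\psi|^2+R^{-2}\int2h(g-h)|\psi|^2\,.
\]
All three terms are continuous in the $H^1$ norm. For the last one this follows from \eqref{hardy} with $s=0$, as $h$ is bounded and $g-h\leq R\sum_{i<j}r_{ij}^{-2}$. The identity thus extends to $\Q$, and in particular to $\Q_g$. Since $0<h\leq g$, we have $h^2\leq g^2$ and $2h(g-h)\leq g^2-h^2$, which yields \eqref{energy}.
\end{proof}

\subsection{A bound on the loss of norm}

\begin{lemma}\label{lem:norm}
For $\psi\in\Q_g$ and $R>0$, and with $\ell$ as in \eqref{gmin},
\begin{equation}\label{norm}
D(\psi)\leq\left(4R\ell+16R^{1/2}\ell^{3/2}\right)\E_g(\psi)\,.
\end{equation}
\end{lemma}

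\begin{proof}
We start from
\begin{equation}\label{split}
g^2-h^2\leq2g(g-h)=\sum_{i=1}^Ng\,Y_i\,,\qquad Y_i=\sum_{j\neq i}\frac{e^{-r_{ij}/R}}{r_{ij}}\,.
\end{equation}
Fix $i$ and write $g=G_i+\sum_{j\neq i}r_{ij}^{-1}$, where $0\leq G_i\leq g$ and $G_i$ does not depend on $x_i$. We estimate $Y_i$ using $e^{-t}\leq t^{-1}$ where it multiplies $G_i$, and using $e^{-t}\leq t^{-1/2}$ where it multiplies the rest. This gives
\begin{align*}
g\,Y_i&\leq R\,G_i\sum_{j\neq i}r_{ij}^{-2}+R^{1/2}\sum_{j\neq i}r_{ij}^{-1}\sum_{m\neq i}r_{im}^{-3/2}\\
&\leq R\,G_i\sum_{j\neq i}r_{ij}^{-2}+R^{1/2}(N-1)\sum_{j\neq i}r_{ij}^{-5/2}\,,
\end{align*}
where the second step is Young's inequality $r_{ij}^{-1}r_{im}^{-3/2}\leq\frac25r_{ij}^{-5/2}+\frac35r_{im}^{-5/2}$.

For almost all values of the other variables, $\psi$ is a compactly supported $H^1$ function of $x_i$, and $G_i$ is a constant. We can therefore apply Lemma~\ref{lem:hardy} in the variable $x_i-x_j$ to each term, with $s=0$ in the first sum and $s=1/2$ in the second. The result is
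\begin{equation}\label{afterhardy}
\int g\,Y_i|\psi|^2\leq\int(N-1)\Big[4R\,G_i+16R^{1/2}\sum_{j\neq i}r_{ij}^{-1/2}\Big]|\nabla_i\psi|^2\,.
\end{equation}
On $\overline\Omega$, the Schwarz inequality and \eqref{gmin} show that
\[
\sum_{j\neq i}r_{ij}^{-1/2}\leq\big((N-1)g\big)^{1/2}\leq\ell^{1/2}g\,.
\]
The square bracket in \eqref{afterhardy} is thus at most $(4R+16R^{1/2}\ell^{1/2})g$, and the factor $N-1$ in front of it is at most $\ell g$. Summing over $i$ and recalling \eqref{split}, we arrive at \eqref{norm}.
\end{proof}

\section{Comparison with the free eigenvalues}\label{sec:ev}

\begin{proof}[Proof of Theorem~\ref{thm:ev}]
We begin with the second inequality in \eqref{ev}. Let $E>E_k$, and pick a $k$-dimensional subspace $V\subset\Q_g$ on which $\E_g(\psi)\leq E\|\psi\|_g^2$. We set
\begin{equation}
t=\ell\sqrt E\,,\qquad R=\frac1{400\,(1+t)^3\sqrt E}\,.
\end{equation}
For $\psi\in V$ with $\|\psi\|_g=1$, Lemma~\ref{lem:norm} gives
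\[
D(\psi)\leq\frac1{100}\,\frac t{(1+t)^3}+\frac45\left(\frac t{1+t}\right)^{3/2}\leq\frac t{1+t}\,.
\]
By the definition of $D$ and by Lemma~\ref{lem:energy}, it follows that
\begin{equation}
\|h\psi\|^2\geq\frac1{1+t}\qquad\text{and}\qquad\E(h\psi)\leq E\left(1+400^2\,t\,(1+t)^5\right).
\end{equation}
The space $hV\subset\Q$ has dimension $k$, so the min-max principle implies
\[
\lambda_k\leq E\,(1+t)\left(1+400^2\,t\,(1+t)^5\right)\leq E\left(1+400^2\,t\right)^7.
\]
Letting $E$ decrease to $E_k$, we obtain the claim with $c=2\sqrt3\cdot400^2$.

For the first inequality, let $\phi\in\Q$ be smooth, with compact support in $\Omega$ away from the planes $\{x_i=x_j\}$. Then $\phi/g\in\Q_g$ and $\|\phi/g\|_g=\|\phi\|$. Since $g$ is harmonic near the support of $\phi$, integrating \eqref{gsr} with $g$ in place of $h$ and $\psi=\phi/g$ shows that $\E_g(\phi/g)=\E(\phi)$. Such functions $\phi$ are dense in $\Q$. Indeed, we can multiply an antisymmetric function in $C_0^\infty(\Omega)$ by $\prod_{i<j}\chi(r_{ij}/\ve)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. This changes the function by $O(1)$ and its gradient by $O(\ve^{-1})$, on a set of volume $O(\ve^3)$. Hence $\lambda_k$ can be computed from subspaces of such functions, and \eqref{minmax} gives $E_k\leq\lambda_k$.
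\end{proof}

\section{A bound on the high-energy contribution}\label{sec:entropy}

Both $E_k$ and $\lambda_k$ are proportional to $L^{-2}$. It therefore suffices to prove \eqref{rate} for $\rho=1$, and from now on we assume that $L^3=N$ and $\beta\geq\eta_0$. In terms of the energy per particle $\ve_k=E_k/N$, Theorem~\ref{thm:ev} then reads
\begin{equation}\label{ev1}
E_k\leq\lambda_k\leq E_k\left(1+cN^{-1/6}\sqrt{\ve_k}\right)^7.
\end{equation}

\begin{proposition}\label{prop:tail}
There is a constant $A$, depending only on $q$ and $\eta_0$, such that
\begin{equation}
\sum_{k:\,E_k>AN}e^{-\beta E_k}\leq2\,e^{-\beta\lambda_1}\,.
\end{equation}
\end{proposition}

\begin{proof}
The free one-particle energies are $\pi^2|n|^2/L^2$ with $n\in\{1,2,\dots\}^3$, each taken $q$ times. At least $N$ of the vectors $n$ have all components bounded by $\lceil L\rceil\leq2L$, and hence $\lambda_1\leq12\pi^2N$. Moreover, for any $\tau>0$,
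\begin{equation}\label{count}
k\,e^{-\tau\lambda_k}\leq\sum_je^{-\tau\lambda_j}\leq\frac1{N!}\Big(q\sum_ne^{-\tau\pi^2|n|^2/L^2}\Big)^N\leq\frac1{N!}\left(\frac{qN}{(4\pi\tau)^{3/2}}\right)^N.
\end{equation}
Here we used that a basis of free eigenstates is labeled by the sets of $N$ distinct one-particle states, and then bounded the sum over $n$ by an integral. With $\tau=N/\lambda_k$, $N!\geq(N/e)^N$ and $e^2\leq(4\pi)^{3/2}$, we get $k\leq q^N(\lambda_k/N)^{3N/2}$. Inserting \eqref{ev1} yields the entropy bound
\begin{equation}\label{entropy}
\frac{\ln k}N\leq\ln q+\frac32\ln\left[\ve_k\left(1+c\sqrt{\ve_k}\right)^7\right].
\end{equation}
The right side depends only on $q$ and $\ve_k$, and grows logarithmically in $\ve_k$. We can thus choose $A\geq24\pi^2$, depending only on $q$ and $\eta_0$, such that it is at most $\eta_0\ve_k/4$ whenever $\ve_k>A$. For these $k$ we have both $\beta E_k/2\geq2\ln k$ and $E_k/2\geq\lambda_1$, so that $e^{-\beta E_k}\leq k^{-2}e^{-\beta\lambda_1}$. Since $\sum_kk^{-2}\leq2$, the claim follows.
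\end{proof}

\section{Comparison of the free energies}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From $E_k\leq\lambda_k$ we get $F_g\leq F$. In the other direction, if $E_k\leq AN$ then \eqref{ev1} implies
\begin{equation}\label{low}
\lambda_k-E_k\leq AN\left[\left(1+c\sqrt A\,N^{-1/6}\right)^7-1\right]\leq BN^{5/6}\,,\qquad B=A\big(1+c\sqrt A\big)^7.
\end{equation}
Together with Proposition~\ref{prop:tail}, this shows that
\[
\sum_ke^{-\beta E_k}\leq e^{\beta BN^{5/6}}\sum_ke^{-\beta\lambda_k}+2\,e^{-\beta\lambda_1}\leq3\,e^{\beta BN^{5/6}}\sum_ke^{-\beta\lambda_k}\,.
\]
Taking logarithms, we conclude that
\[
F-F_g\leq BN^{5/6}+\eta_0^{-1}\ln3\,,
\]
which proves \eqref{rate}. After multiplication by $\rho/N$, the right side of \eqref{rate} vanishes as $N\to\infty$. Hence the limit \eqref{deffg} exists and equals \eqref{deff}.
\end{proof}

\begin{remark*}[Negative scattering length]
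Replacing $1/r_{ij}$ in \eqref{defg} by $1/r_{ij}-1/a$, with $a<0$, adds a positive constant to $g$ and to each $G_i$. We add the same constant to $h$. Then $g-h$ and $\Delta h$ are unchanged, \eqref{gmin} remains true, and $g$ is still harmonic away from the planes $\{x_i=x_j\}$. The proof of Theorem~\ref{thm:ev} therefore applies as it stands, with the same $c$. The reduction to $\rho=1$ only rescales $a$, so Theorem~\ref{thm:main} holds too, with $C$ independent of $a$.
\end{remark*}

\begin{remark*}[Bosons]
In Sections~\ref{sec:bounds} and~\ref{sec:ev}, all we used about antisymmetry is that it is preserved under multiplication by symmetric functions. Theorem~\ref{thm:ev} is thus equally valid for bosons, with $\lambda_k$ the levels of the ideal Bose gas. The bound $\lambda_1\leq12\pi^2N$ still holds, and so does \eqref{count} without the factor $1/N!$. This adds $\ln N$ to the right side of \eqref{entropy}, so Proposition~\ref{prop:tail} holds with $A$ equal to a constant times $\ln N$. The first inequality in \eqref{low} then leads to \eqref{rate} with $N^{5/6}(\ln N)^{3/2}$ in place of $N^{5/6}$. In particular, the bosonic model has the free energy density of the ideal Bose gas.
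\end{remark*}

\end{document}
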